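\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lev}{\mathfrak{l}}
\newcommand{\Cg}{\mathfrak{Cg}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Po}{\mathring{P}}
\newcommand{\Wo}{\mathring{W}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
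\DeclareMathOperator{\gch}{gch}

\title{Demazure slices of type $A_{2l}^{(2)}$ by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Chihara proved that, in type $A_{2l}^{(2)}$, the level one Demazure slices filter the global Weyl modules of the hyperspecial current algebra and are Ext-orthogonal to the duals of thin Demazure modules. We obtain both theorems from one induction on the Bruhat order. The argument uses $\mathfrak{sl}_2$-strings, long exact sequences and three textbook theorems. It needs no earlier result on Weyl modules, thick Demazure modules, Demazure functors or Macdonald polynomials.
\end{abstract}

\section*{Introduction}
Let $\g$ be the affine Lie algebra of type $A_{2l}^{(2)}$, with lower Borel subalgebra $\bo_-$. The extremal vectors of the basic module $L(\Lambda_0)$ are indexed by the weight lattice $\Po$ of type $C_l$. Each generates a thick Demazure module $D^\la$ over $\bo_-$, and dividing $D^\la$ by all the smaller ones gives the Demazure slice $\D^\la$. The extremal vectors of the dual of $L(\Lambda_0)$ generate the thin Demazure modules $D_\la$, which are finite dimensional.

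Cherednik and Kato \cite{CK}, following Feigin--Kato--Makedonskyi \cite{FKM} and Kato--Loktev \cite{KL}, related slices to global Weyl modules and to thin Demazure modules for the duals of untwisted affine algebras. Chihara \cite{Chi} treated type $A_{2l}^{(2)}$. We give a new proof of his two main theorems. Below, $\Wo$ is the finite Weyl group, $W(\la)$ is the global Weyl module of the hyperspecial current algebra, and $\mathfrak B$ is the category of weight modules of $\bo_-$.

\begin{thmA}[=Theorem \ref{weyl}]
Let $\la\in\Po$ be dominant. The $\bo_-$-module $W(\la)\otimes\C_{\Lambda_0-(\la|\la)\delta/2}$ has a filtration whose factors are the $\D^\mu$ $(\mu\in\Wo\la)$, each occurring once.
\end{thmA}

The multiple of $\delta$ is a shift of grading, left implicit in \cite{Chi}.

\begin{thmB}[=Corollary \ref{duality}]
For $\la,\mu\in\Po$, $m\in\frac12\Z$, $k\in\Z$ and $n\geq0$,
$$\dim\Ext^n_{\mathfrak B}(\D^\la\otimes\C_{m\delta+k\Lambda_0},D_\mu^\vee)=\delta_{n,0}\delta_{m,0}\delta_{k,0}\delta_{\la,\mu}.$$
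\end{thmB}

As in \cite{CK,Chi}, Theorem B and Ion's formula for the character of $D_\mu$ give the character of a slice. The notation is explained in \S\ref{characters}.

\begin{thmC}[=Corollary \ref{character}]
For $\la\in\Po$,
$$\gch\D^\la=q^{(\la|\la)/2}E^\dag_\la(x^{-1},q^{-1})\big/\big\langle E^\dag_\la(x^{-1},q^{-1}),\bar E_\la(x,q)\big\rangle.$$
\end{thmC}

The last section of \cite{Chi}, on the special current algebra, is independent of slices and is not treated here.

The proof of Theorems A and B in \cite{Chi} follows the plan of \cite{CK}. It rests on:
\begin{itemize}
\item the identification of local Weyl modules with thin Demazure modules \cite{CIK};
\item the Ext-orthogonality of global and local Weyl modules, which comes from Macdonald polynomials and affine highest weight categories \cite{CI,Kle};
\item Kato's theorem on intersections of thick Demazure modules, from his work on Frobenius splitting \cite{Kat1};
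\item the character formula for thick Demazure modules, from crystal bases \cite{Kas};
\item an adjunction for Demazure--Joseph functors on Ext groups \cite{FKM}.
\end{itemize}
The later work known to us does not offer a shorter route. Kato's higher level reciprocity \cite{Kat2} takes level one from \cite{FKM,CK}. The treatment of untwisted Iwahori algebras in \cite{FKMO} goes through generalized Weyl modules and Macdonald polynomials.

We use none of the five results above. Beyond basic facts on roots, integrable modules and the Bruhat order, Theorems A and B need only the Garland--Lepowsky theorem, the weight multiplicities of $L(\Lambda_0)$, and the Demazure character formula for thin modules. A form of each is also used in \cite{Chi}.

The new point is that the $\mathfrak{sl}_2$-structure of a slice can be found during the computation of its extensions, and need not be known beforehand. Theorem B for the weights below $\la$ shows that the layer of $L(\Lambda_0)$ at $\la$ is the largest cyclic module whose finite weights are $\leq\la$. The $\mathfrak{sl}_2$-strings of such a universal module are easy to read off, and they give Theorem B for $\la$. The same universal property gives Theorem A.

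Several ingredients are borrowed. Lemma \ref{rankone} is a Lie algebra form of Demazure's vanishing lemma \cite{Dem}, and the use of strings goes back to Joseph \cite{Jos}. Universal properties defined by bounds on weights, and Lemma \ref{triangular}, are modelled on van der Kallen's theory in finite type \cite{vdK}. Lemmas \ref{peel} and \ref{rigid} adapt standard arguments on highest weight categories \cite{CPS}. The homology of $L(\Lambda_0)$ is used in a similar way in \cite{KL}, and the recursion in Step 3 of Theorem \ref{main} is that of \cite{CK,Chi}, written without functors.

Section one fixes notation. Section two states the three classical theorems, proves the lemmas, and carries out the induction, from which Theorems B, A and C follow in this order.

\section{Preliminaries}
We work over $\C$. Our reference for affine Lie algebras is \cite{Kac}.

\subsection{Affine Kac--Moody algebra of type $A_{2l}^{(2)}$}
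Write $\g=\n_-\oplus\h\oplus\n_+$ and $\bo_\pm=\h\oplus\n_\pm$, with Chevalley generators $e_i,f_i$ and simple coroots $h_i$ $(0\leq i\leq l)$. Let $\varepsilon_1,\dots,\varepsilon_l$ be orthonormal and let $\delta$ be the primitive imaginary root. The simple roots are
$$\al_0=\tfrac12\delta-\varepsilon_1,\qquad \al_i=\varepsilon_i-\varepsilon_{i+1}\ \ (0<i<l),\qquad \al_l=2\varepsilon_l.$$
The real roots are $\pm\varepsilon_i\pm\varepsilon_j+n\delta$ $(i\ne j)$, $\pm2\varepsilon_i+2n\delta$ and $\pm\varepsilon_i+(n+\frac12)\delta$, with $n\in\Z$. The roots $n\delta$ have multiplicity $l$. Let $\Lambda_i$ be the fundamental weights, and put
$$\rho=\sum_i\Lambda_i,\quad Q_+=\sum_i\Z_{\geq0}\al_i,\quad \Po=\bigoplus_i\Z\varepsilon_i,\quad P=\Z\Lambda_0\oplus\Po\oplus\tfrac12\Z\delta.$$
We say that the weight $k\Lambda_0+\la+m\delta$ has level $k$ and \emph{lies over} $\la\in\Po$. We write $|\la|^2=(\la|\la)$. We fix a linear function on $P$, the \emph{height}, equal to $1$ on every $\al_i$.

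Put $\lev_i=\h\oplus\C e_i\oplus\C f_i$. Let $\uu_i$ be the sum of the negative root spaces other than $\C f_i$, and let $\p_i=\lev_i\oplus\uu_i=\bo_-\oplus\C e_i$. Then $\uu_i$ is an ideal of $\p_i$ on which $\lev_i$ acts locally finitely.

\subsection{Hyperspecial current algebra}
Let $\mathring\g$ be the subalgebra of type $C_l$ generated by the $e_i,f_i$ with $i\geq1$. The hyperspecial current algebra is $\Cg=\mathring\g+\bo_-$. Put $\Cg_{im}=\bigoplus_{n<0}\g_{n\delta}$. Let $\mathfrak{Cn}_+$ be the sum of the root spaces of $\Cg$ that lie over a positive root of $\mathring\g$ or over half of one.

\begin{defi}[\cite{CIK}]\label{defweyl}
For dominant $\la\in\Po$, the global Weyl module $W(\la)$ is the $\Cg$-module generated by a vector $v$ of $\h$-weight $\la$ with the relations $\mathfrak{Cn}_+v=0$ and $\g_{-\al}^{\langle\la,\check\al\rangle+1}v=0$ for all positive roots $\al$ of $\mathring\g$.
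\end{defi}

\subsection{Weyl group}
The Weyl group is $W=\Wo\ltimes\Po$, where $\Wo=\langle s_1,\dots,s_l\rangle$ acts on $\Po$ by signed permutations. The orbit $W\Lambda_0$ consists of the weights
$$\xi_\la=\Lambda_0+\la-\tfrac12|\la|^2\delta\qquad(\la\in\Po).$$
We let $W$ act on $\Po$ by $\xi_{w\la}=w\xi_\la$. This action is affine and extends that of $\Wo$. By the list of real roots, its mirrors are the hyperplanes on which some $\la_i\pm\la_j$ or $2\la_i$ equals a given integer.

Let $\leq$ be the Bruhat order on $\Po=W/\Wo$. It has the following standard properties (see \cite[Chapter 2]{BB}).
\begin{itemize}
\item[(B1)] It is generated by the relations $\la<s_\beta\la$, for positive real roots $\beta$ with $\langle\xi_\la,\check\beta\rangle>0$. In a $\Wo$-orbit, the dominant element is least and the antidominant one is greatest.
\item[(B2)] The sets $S_\la=\{\nu\mid\nu\leq\la\}$ are finite and contain $0$. If $\la\neq0$, then $s_i\la<\la$ for some $i$. No element lies strictly between $\la$ and $s_i\la$ in this order.
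\item[(B3)] Let $\mu\leq\la$. If $s_i\la\leq\la$, then $s_i\mu\leq\la$. If $s_i\mu\geq\mu$, then $\mu\leq s_i\la$.
\end{itemize}
A set $S\subset\Po$ is a \emph{lower set} if $S_\la\subset S$ for all $\la\in S$.

\begin{lem}\label{order}
$(1)$ If $\mu\leq\la$, then $|\mu|\leq|\la|$, with equality only if $\mu\in\Wo\la$.

$(2)$ Let $\zeta$ be a level one weight over $\la$. If a weight in $\zeta+\Z\al_i$ is an interior point of the segment from $\zeta$ to $s_i\zeta$, then it lies over some $\nu<\la$.
\end{lem}
\begin{proof}
(1) follows from (B1), since the coefficient of $\delta$ in a positive root is nonnegative, and is zero only for roots of $\mathring\g$.

In (2), put $r=\langle\zeta,h_i\rangle$. If $r<0$, then $s_i\la<\la$ and we may replace $\zeta$ by $s_i\zeta$. So let $r>0$. Then $\nu=\la-ka$ with $0<k<r$, where $\al_i$ lies over $a$. The bisector of $\la$ and $\nu$ is a mirror, so they are comparable. Moreover
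$$|\nu|^2-|\la|^2=k|a|^2(k-r+\delta_{i,0}).$$
Thus (1) gives $\nu<\la$, unless $i=0$ and $k=r-1$. In that case $\nu_1>0$ and $\la=s_{2\varepsilon_1}\nu$, so (B1) applies.
\end{proof}

\subsection{Representations of $\bo_-$}
Let $\mathfrak B$ be the category of $\bo_-$-modules that are sums of weight spaces of at most countable dimension, with weights in $P$. Unless stated otherwise, a module is an object of $\mathfrak B$. We write $X^\vee$ for the restricted dual, $\C_\zeta$ for the one-dimensional module of weight $\zeta$, and $\C(\nu)=\C_{\xi_\nu}$. A \emph{shift} of $X$ is a module $X\otimes\C_{m\delta}$.

A module is \emph{supported in} $S\subset\Po$ if all its weights lie over $S$. It is \emph{cyclic} if it is generated by one weight vector. It is \emph{bounded} if, for each $r$, its weight spaces of height $\geq r$ have finite total dimension. Cyclic modules and their subquotients are bounded. A nonzero bounded module maps onto $\C_\zeta$ for any weight $\zeta$ of maximal height.

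Every $X$ has the Chevalley--Eilenberg resolution by the projective modules $U(\bo_-)\otimes_{U(\h)}(\bigwedge^n\n_-\otimes X)$. Hence, for finite-dimensional $Y$,
\begin{equation}\label{CE}
\Ext^n_{\mathfrak B}(X,Y)\cong\big(H_n(\n_-,X\otimes Y^\vee)_0\big)^*,
\end{equation}
where the subscript $0$ denotes the zero weight space. In particular,
\begin{equation}\label{far}
\Ext^\bullet_{\mathfrak B}(X,Y)=0\quad\text{if no weight of $X$ lies in }\mathrm{wt}\,Y+Q_+.
\end{equation}
To treat all shifts at once, we put
$$\ext^n(X,Y)=\bigoplus_{m\in\frac12\Z}\Ext^n_{\mathfrak B}(X\otimes\C_{m\delta},Y),\qquad\hom=\ext^0.$$

\section{Demazure modules}

\subsection{Thin and thick Demazure modules}
Let $L=L(\Lambda_0)$. Choose nonzero vectors $v_\la\in L$ and $v_\la^*\in L^\vee$ of weights $\xi_\la$ and $-\xi_\la$. They are unique up to scalars.

\begin{defi}
The thick Demazure module, the thin Demazure module and the Demazure slice attached to $\la\in\Po$ are
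$$D^\la=U(\bo_-)v_\la,\qquad D_\la=U(\bo_-)v_\la^*,\qquad\D^\la=D^\la\Big/\sum_{\mu>\la}D^\mu.$$
We put $\nabla_\la=D_\la^\vee$.
\end{defi}

Here $D^\mu\subset D^\la$ for $\mu>\la$, by (B1) and $\mathfrak{sl}_2$-theory. The module $\nabla_\la$ is a finite-dimensional quotient of $L$ with weights in $\xi_\la+Q_+$. The image of $v_\la$ spans a submodule $\C(\la)\subset\nabla_\la$. Also $\nabla_0=\C(0)$, and $\D^0=\C(0)$ because $f_0v_0\in\C v_{\varepsilon_1}$ and $f_iv_0=0$ for $i\geq1$.

\begin{remark}
The order defining a slice is the ordinary Bruhat order, as in \cite{CK,Kat2}. In \cite{Chi} the order is introduced as the left weak order, but it is used as the order of inclusion of thick Demazure modules, which is the ordinary one.
\end{remark}

We use the following three classical theorems.

\begin{thm}[{\cite{GL}, \cite[Theorem 3.2.7]{Kum}}]\label{GL}
For a dominant integral weight $\Lambda$, the $\h$-module $H_n(\n_-,L(\Lambda))$ is the direct sum of the $\C_{w(\Lambda+\rho)-\rho}$ over all $w\in W$ of length $n$.
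\end{thm}

If $w(\Lambda+\rho)=\Lambda+\rho+m\delta$, then comparing norms gives $m=0$, and so $w=1$. Taking $\Lambda=\Lambda_0$ and $\Lambda=0$, we get from \eqref{CE} that
\begin{equation}\label{acyclic}
\ext^n(L,\C(0))=\ext^n(\C(0),\C(0))=0\qquad(n>0).
\end{equation}

\begin{thm}[{\cite[Proposition 12.13]{Kac}}]\label{FK}
We have
$$\sum_{n\geq0}\dim L_{\Lambda_0-n\delta}\,q^n=\prod_{n\geq1}(1-q^n)^{-l}.$$
\end{thm}

This is also the graded dimension of $U(\Cg_{im})v_0$, which is a Fock module of the Heisenberg subalgebra. So $U(\Cg_{im})v_0$ is the whole part of $L$ over $0$. The translations in $W$ preserve each $\g_{n\delta}$. Applying them, we find that
\begin{equation}\label{fock}
\text{the part of $L$ over $\nu$ is }U(\Cg_{im})v_\nu\subset D^\nu.
\end{equation}

\begin{thm}[{Demazure character formula, \cite[Theorem 8.2.9]{Kum}}]\label{DCF}
Put $\chi_\mu=\ch U(\bo_+)v_\mu=\ch\nabla_\mu$. If $\mu'=s_i\mu<\mu$, then
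$$\chi_\mu=\frac{\chi_{\mu'}-e^{-\al_i}s_i\chi_{\mu'}}{1-e^{-\al_i}}.$$
\end{thm}

\subsection{Strings}
Fix $i$. A \emph{string} is a module over $\C h_i\oplus\C f_i$ with a basis $y,f_iy,\dots,f_i^ky$ of $h_i$-eigenvectors, where $f_i^{k+1}y=0$. Its \emph{center} is the mean of the eigenvalues.

\begin{defi}
A module has $i$-center $c$ if its restriction to $\C h_i\oplus\C f_i$ is a direct sum of strings of center $c$. Equivalently, the operators $h_i-c$ and $f_i$ extend to a locally finite action of $\mathfrak{sl}_2$.
\end{defi}

Centers add under tensor products and change sign under duality.

\begin{lem}\label{rankone}
If $X$ has $i$-center $c+1$, and $Y$ is finite dimensional with $i$-center $c$, then $\ext^\bullet(X,Y)=0$.
\end{lem}
\begin{proof}
Let $Z$ be a shift of $X\otimes Y^\vee$. Filter the complex $\bigwedge^\bullet\n_-\otimes Z$ by the number of factors from $\uu_i$. The graded pieces are the two-term complexes given by the action of $f_i$ on $\bigwedge^p\uu_i\otimes Z$. This module has $i$-center $1$, so $f_i$ maps its $h_i$-eigenspace for $2$ bijectively onto that for $0$. Hence the graded pieces are exact in weight zero, and \eqref{CE} applies.
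\end{proof}

\subsection{Extensions with thin Demazure modules}

\begin{lem}\label{descent}
Let $\mu'=s_i\mu<\mu$.

$(1)$ If $X$ has $i$-center $1$, then $\ext^\bullet(X,\nabla_\mu)=0$.

$(2)$ If $X$ has $i$-center $0$, then $\ext^\bullet(X,\nabla_\mu)\cong\ext^\bullet(X,\nabla_{\mu'})$.
\end{lem}
\begin{proof}
The vectors $v_\mu^*$ and $v^*_{\mu'}$ are the highest and lowest vectors of a simple $\lev_i$-module. By the PBW theorem, $D_\mu=\C[e_i]D_{\mu'}$ is a $\p_i$-module. So $\nabla_\mu$ has $i$-center $0$, and Lemma \ref{rankone} gives (1). The same lemma gives (2) once we show that $R=D_\mu/D_{\mu'}$ has $i$-center $1$, because $R^\vee$ is the kernel of $\nabla_\mu\to\nabla_{\mu'}$.

Decompose $R$ into strings. A string of center $\leq0$ embeds in a finite-dimensional $\mathfrak{sl}_2$-module $V$. It would therefore give a nonzero map $D_\mu\to V$ that commutes with $h_i,f_i$ and kills $D_{\mu'}$. Such a map commutes with $e_i$, being a lowest weight vector of weight zero in $\Hom_\C(D_\mu,V)$. This contradicts $D_\mu=\C[e_i]D_{\mu'}$. So all the centers are $\geq1$. By Theorem \ref{DCF},
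$$e^{\al_i/2}\ch R^\vee=\frac{\chi_{\mu'}-s_i\chi_{\mu'}}{e^{\al_i/2}-e^{-\al_i/2}},$$
which is $s_i$-invariant. Thus the mean eigenvalue of $h_i$ on $R$ is $1$, and all the centers equal $1$.
\end{proof}

\begin{lem}\label{support}
The module $\nabla_\mu$ is supported in $S_\mu$. If $|\nu|=|\mu|$, its part over $\nu$ has dimension at most one. In particular, $\nabla_\mu/\C(\mu)$ is supported in $S_\mu\setminus\{\mu\}$.
\end{lem}
\begin{proof}
Let $\mu'=s_i\mu<\mu$. By Theorem \ref{DCF}, each weight of $\nabla_\mu$ is a point of $\zeta+\Z\al_i$ on the segment from $\zeta$ to $s_i\zeta$, for some weight $\zeta$ of $\nabla_{\mu'}$. The first claim follows by induction from (B3) and Lemma \ref{order}(2). A weight of $\nabla_\mu$ over $\nu$ has the form $\xi_\nu-k\delta$ with $k\geq0$, and lies in $\xi_\mu+Q_+$. If $|\nu|=|\mu|$, the coefficients of $\delta$ force $k=0$.
\end{proof}

\begin{lem}\label{triangular}
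If $\nu\not\geq\mu$, then $\ext^\bullet(\C(\nu),\nabla_\mu)=0$.
\end{lem}
\begin{proof}
We use induction on $\mu$ and, for fixed $\mu$, on $\nu$. As $\mu\neq0$, we can choose $\mu'=s_i\mu<\mu$. Put $r=\langle\xi_\nu,h_i\rangle$. Let $V$ be a single string, with $\uu_i$ acting by zero, whose weights run down
$$\text{from $\xi_\nu$ to $s_i\xi_\nu+\al_i$ if $r>0$},\qquad\text{from $s_i\xi_\nu$ to $\xi_\nu$ if $r\leq0$}.$$
By Lemma \ref{order}(2) and (B1), its weights other than $\xi_\nu$ lie over elements $<\nu$. So $\ext^\bullet(\C(\nu),\nabla_\mu)\cong\ext^\bullet(V,\nabla_\mu)$ by induction on $\nu$.

Now apply Lemma \ref{descent}. If $r>0$, then $V$ has $i$-center $1$ and this space is zero. If $r\leq0$, then $V$ has $i$-center $0$ and the space is $\ext^\bullet(V,\nabla_{\mu'})$. In this case $\nu\not\geq\mu'$ by (B3), so it is zero by induction on $\mu$.
\end{proof}

The next lemma will handle the one case of the main induction that strings do not reach. If $\la$ is antidominant, then $S_\la$ is $\Wo$-stable by (B3). In particular $S_\la=-S_\la$.

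\begin{lem}\label{peel}
Let $\la$ be antidominant, and let $X$ be a bounded level one module supported in $S_\la$. If $\ext^n(X,\C(\nu))=0$ for $n=0,1$ and all $\nu\in S_\la\setminus\{-\la\}$, then the same holds for all $n$.
\end{lem}
\begin{proof}
Put $S^\circ=S_\la\setminus\{-\la\}$ and $E=D_\la\otimes\C_{2\Lambda_0}$. This is a finite-dimensional cyclic module of level one, generated over $-\la$. Its radical is supported in $S^\circ$ by Lemma \ref{support}. By \eqref{CE} and Lemma \ref{triangular},
\begin{equation}\label{symmetry}
\ext^\bullet(E,\C(\nu))\cong\ext^\bullet(\C(-\nu),\nabla_\la)=0\qquad(\nu\in S^\circ).
\end{equation}

Suppose $X\neq0$, and take a quotient $X\to\C_\zeta$ with $\zeta$ of maximal height. By the hypothesis for $n=0$, the weight $\zeta$ lies over $-\la$, so $\C_\zeta$ is the head of a shift $E'$ of $E$. By the hypothesis for $n=1$, the map lifts to $X\to E'$. The lift is onto because $E'$ is cyclic. By \eqref{symmetry}, its kernel $X_1$ has the same Ext groups as $X$ with every shift of $\C(\nu)$, $\nu\in S^\circ$.

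We may therefore repeat the construction, and obtain $X\supset X_1\supset X_2\supset\cdots$. Each step lowers the dimension of a weight space of maximal height. Since $X$ is bounded, $X_j$ has no weights above any given height when $j$ is large. So each of these Ext groups is zero by \eqref{far}.
\end{proof}

\subsection{Subquotients of $L(\Lambda_0)$}
For lower sets $S'\subset S$, put
$$F_S=\sum_{\nu\notin S}D^\nu,\qquad L_S=L/F_S,\qquad L_{S/S'}=F_{S'}/F_S=\ker(L_S\to L_{S'}).$$
The module $L_{S/S'}$ is generated by the images of the $v_\nu$ with $\nu\in S\setminus S'$.

\begin{lem}\label{truncation}
$(1)$ The module $L_S$ is supported in $S$.

$(2)$ If $S$ and $S'$ are $s_i$-stable, then $L_{S/S'}$ is a $\p_i$-subquotient of $L$, and so has $i$-center $0$.

$(3)$ If $\nu\in S$, then $\ext^1(L_S,\nabla_\nu)=0$.

$(4)$ If $\nu\in S\setminus S'$, then $\Hom_{\mathfrak B}(L_{S/S'},\nabla_\nu)\neq0$.
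\end{lem}
\begin{proof}
(1) follows from \eqref{fock}. In (2), $F_S$ is generated over $\bo_-$ by the $\lev_i$-modules $\C[f_i]v_\nu+\C[f_i]v_{s_i\nu}$ with $\nu\notin S$. Hence it is $\p_i$-stable, and so is $F_{S'}$.

If $\nu\in S$, then $\hom(F_S,\nabla_\nu)=0$ by Lemma \ref{support}. So $L\to\nabla_\nu$ factors through $L_S$. This map does not kill $v_\nu$, which gives (4). It also follows that $\ext^1(L_S,\nabla_\nu)$ embeds in $\ext^1(L,\nabla_\nu)$. Since $L$ has $i$-center $0$ for every $i$, Lemma \ref{descent}(2) identifies the latter with $\ext^1(L,\nabla_0)$. This is zero by \eqref{acyclic}.
\end{proof}

The following lemma turns the vanishing of $\ext^1$ into a universal property.

\begin{lem}\label{rigid}
Let $X\neq0$ be generated by a vector of weight $\xi_\la$, and let $S\subset\Po$. Assume that
\begin{itemize}
\item[(a)] $\ext^1(X,\nabla_\nu)=0$ for all $\nu\in S$;
\item[(b)] if $\nu\in S$ and $\nu>\la$, then $|\nu|=|\la|$ and $\hom(X,\nabla_\nu)\neq0$.
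\end{itemize}
Then $\ext^1(X,\C(\nu))=0$ for all $\nu\in S$. Moreover, every surjection onto $X$ from a cyclic module supported in $S$ is an isomorphism.
\end{lem}
\begin{proof}
For $\nu\in S$, (a) gives an exact sequence
$$\hom(X,\nabla_\nu)\to\hom(X,\nabla_\nu/\C(\nu))\to\ext^1(X,\C(\nu))\to0.$$
If $\nu\not>\la$, the middle term is zero by Lemma \ref{support}. If $\nu>\la$, it has dimension at most one, by (b) and the same lemma. In that case the first map has nonzero source, and it is injective because $\hom(X,\C(\nu))=0$. So it is onto. This proves the first claim.

Let $N$ be the kernel of a surjection $\tilde X\to X$ as in the statement. Since $\tilde X$ and $X$ have the same one-dimensional head, $\hom(N,\C(\nu))$ embeds in $\ext^1(X,\C(\nu))=0$ for $\nu\in S$. As $N$ is bounded and supported in $S$, it is zero.
\end{proof}

\subsection{Extensions between $\D^\la$ and $D_\mu^\vee$}
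Put $G^\la=L_{S_\la/(S_\la\setminus\{\la\})}$. Among the lower sets $T$ in which $\la$ is a maximal element, the smallest is $S_\la$ and the largest is $\{\nu\mid\nu\not>\la\}$. For the largest, $L_{T/(T\setminus\{\la\})}$ is $\D^\la$. So for every such $T$ there are natural surjections
\begin{equation}\label{sandwich}
\D^\la\to L_{T/(T\setminus\{\la\})}\to G^\la.
\end{equation}

\begin{thm}\label{main}
For each $\la\in\Po$, the following hold.

$(1)$ The maps \eqref{sandwich} are isomorphisms.

$(2)$ If $s_i\la>\la$, then $\D^\la$ has $i$-center $1$.

$(3)$ $\dim\ext^n(\D^\la,\nabla_\mu)=\delta_{n,0}\delta_{\la,\mu}$ for all $\mu\in\Po$ and $n\geq0$.
\end{thm}

Before the proof we note a consequence of (1). Let $S'\subset S$ be lower sets with $S\setminus S'$ finite, and suppose that (1) holds for all elements of $S\setminus S'$. Removing maximal elements one at a time, we see that
\begin{equation}\label{filtration}
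L_{S/S'}\text{ is filtered by the }\D^\nu\ (\nu\in S\setminus S'),\text{ each occurring once.}
\end{equation}

\begin{proof}
For $\la=0$ we have $\D^0=G^0=\C_{\Lambda_0}$. Here (1) and (2) are clear, and (3) follows from \eqref{acyclic} and Lemma \ref{triangular}.

Let $\la\neq0$ and assume the theorem for all $\nu<\la$. Put $S=S_\la$ and $G=G^\la$. We first prove (2) and (3) with $G$ in place of $\D^\la$, and then prove (1).

Let $S'\subset S\setminus\{\la\}$ be a lower set. By induction and \eqref{filtration}, $L_{S'}=L_{S'/\emptyset}$ is filtered by slices that satisfy (3). So $\ext^2(L_{S'},\nabla_\nu)=0$ for all $\nu$. Together with Lemma \ref{truncation}(3), this gives
\begin{equation}\label{extone}
\ext^1(L_{S/S'},\nabla_\nu)=0\qquad(\nu\in S).
\end{equation}
In particular, Lemma \ref{rigid} applies to $G$ and $S$, condition (b) being empty.

\medskip
\noindent\emph{Step 1: if $s_i\la>\la$, then $G$ has $i$-center $1$.}
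Put $r=\langle\xi_\la,h_i\rangle>0$. Let $V$ be the $r$-dimensional simple $\lev_i$-module of highest weight $\xi_\la-\Lambda_i$, and put
$$Y=\big(U(\p_i)\otimes_{U(\lev_i)}V\big)\otimes\C_{\Lambda_i}.$$
As a $\bo_-$-module, $Y$ is generated by a vector $y$ of weight $\xi_\la$ with the single relation $f_i^ry=0$. Since $s_i\la\notin S$, there is a surjection $Y\to G$.

Let $e_i$ act on the first factor of $Y$, and decompose that factor into simple $\lev_i$-modules. This decomposes $Y$ into $e_i$-stable strings of center $1$. The weights of such a string run from some $\zeta$ down to $s_i\zeta+\al_i$. If $\zeta$ lies over $S$, then so does the whole string, by Lemma \ref{order}(2).

Let $Y'$ be the sum of the strings whose top weight does not lie over $S$, and put $N=U(\uu_i)Y'$. Then $N$ is stable under $\bo_-$ and $e_i$. So $Y/N$ is a cyclic module of $i$-center $1$, supported in $S$. The top vectors of the strings in $Y'$ map to zero in $G$, hence so does $N$. By Lemma \ref{rigid}, $Y/N\to G$ is an isomorphism.

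\medskip
\noindent\emph{Step 2: $\ext^\bullet(G,\nabla_0)=0$.}
If $s_i\la>\la$ for some $i\geq1$, this follows from Step 1 and Lemma \ref{rankone}, since $\nabla_0=\C_{\Lambda_0}$ has $i$-center $0$.

Otherwise $\la$ is antidominant. By Lemma \ref{order}(1), $S'=S\setminus\Wo\la$ is a lower set, and every $\nu\in S$ with $\nu>-\la$ lies in $\Wo\la$. The module $X=L_{S/S'}$ is generated by $v_{-\la}$. It satisfies the hypotheses of Lemma \ref{rigid} for the set $S$, by \eqref{extone} and Lemma \ref{truncation}(4). So $\ext^1(X,\C(\nu))=0$ for $\nu\in S$, and clearly $\hom(X,\C(\nu))=0$ for $\nu\neq-\la$. Lemma \ref{peel} now gives $\ext^\bullet(X,\nabla_0)=0$.

By \eqref{filtration}, $X/G$ is filtered by slices $\D^\nu$ with $0\neq\nu<\la$. So $\ext^\bullet(X/G,\nabla_0)=0$ by induction, and the claim follows.

\medskip
\noindent\emph{Step 3: $\dim\ext^n(G,\nabla_\mu)=\delta_{n,0}\delta_{\la,\mu}$.}
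We use induction on $\mu$, starting from Step 2. Choose $\mu'=s_i\mu<\mu$.

If $s_i\la>\la$, then $\la\neq\mu$, and the space is zero by Step 1 and Lemma \ref{descent}(1).

If $s_i\la=\la$, then $\la\neq\mu,\mu'$. The sets $S$ and $S\setminus\{\la\}$ are $s_i$-stable by (B3), so $G$ has $i$-center $0$. Lemma \ref{descent}(2) gives $\ext^\bullet(G,\nabla_\mu)\cong\ext^\bullet(G,\nabla_{\mu'})=0$.

Suppose that $\la'=s_i\la<\la$. By (B2) and (B3), $S$ and $S''=S\setminus\{\la,\la'\}$ are $s_i$-stable lower sets. So $M=L_{S/S''}$ has $i$-center $0$. By (1) and (2) for $\la'$, there is an exact sequence
$$0\to G\to M\to\D^{\la'}\to0$$
in which $\D^{\la'}$ has $i$-center $1$. Therefore
$$\ext^n(G,\nabla_\mu)\cong\ext^n(M,\nabla_\mu)\cong\ext^n(M,\nabla_{\mu'})\cong\ext^n(\D^{\la'},\nabla_{\mu'}).$$
The first two isomorphisms come from the two parts of Lemma \ref{descent}. The third holds because $\la\neq\mu'$, so that $\ext^\bullet(G,\nabla_{\mu'})=0$. By (3) for $\la'$, the last space has dimension $\delta_{n,0}\delta_{\la',\mu'}=\delta_{n,0}\delta_{\la,\mu}$.

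\medskip
\noindent\emph{Step 4: $\D^\la\cong G$.}
By Step 3, Lemma \ref{rigid} applies to $G$ and the set $\{\nu\mid\nu\not>\la\}$. The cyclic module $\D^\la$ is supported in this set by Lemma \ref{truncation}(1). So the composite in \eqref{sandwich} is an isomorphism. This proves (1), and Steps 1 and 3 become (2) and (3).
\end{proof}

\begin{cor}\label{duality}
For $\la,\mu\in\Po$, $m\in\frac12\Z$, $k\in\Z$ and $n\geq0$,
$$\dim\Ext^n_{\mathfrak B}(\D^\la\otimes\C_{m\delta+k\Lambda_0},D_\mu^\vee)=\delta_{n,0}\delta_{m,0}\delta_{k,0}\delta_{\la,\mu}.$$
\end{cor}
\begin{proof}
For $k\neq0$ the levels differ, and \eqref{far} applies. For $k=0$, the sum of the dimensions over all $m$ is $\delta_{n,0}\delta_{\la,\mu}$ by Theorem \ref{main}(3). By Lemma \ref{truncation}(4), the one nonzero term is at $m=0$.
\end{proof}

\subsection{Weyl modules}
For dominant $\la\in\Po$, put
$$\mathrm{Gr}^\la D=D^\la\Big/\sum_{\mu>\la,\ \mu\notin\Wo\la}D^\mu.$$

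\begin{thm}\label{weyl}
For dominant $\la\in\Po$, there is an isomorphism of $\Cg$-modules
$$W(\la)\otimes\C_{\Lambda_0-(\la|\la)\delta/2}\cong\mathrm{Gr}^\la D.$$
As a $\bo_-$-module, it is filtered by the $\D^\mu$ $(\mu\in\Wo\la)$, each occurring once.
\end{thm}
\begin{proof}
Put $T'=\{\nu\mid\nu\not\geq\la\}$ and $T=T'\cup\Wo\la$. These are $\Wo$-stable lower sets, by (B3) and Lemma \ref{order}(1). So $X=\mathrm{Gr}^\la D=L_{T/T'}$ is a $\Cg$-module by Lemma \ref{truncation}(2), and it has the stated filtration by \eqref{filtration}. Since $\D^\mu\cong G^\mu$ is supported in $S_\mu$, the module $X$ is supported in the ball $B=\{\nu\in\Po\mid|\nu|\leq|\la|\}$.

Let $\tilde X$ be the left side of the claimed isomorphism. If a root of $\mathfrak{Cn}_+$ lies over $a$, then $|\la+a|>|\la|$. Hence $\mathfrak{Cn}_+$ kills the generator $v_\la$ of $X$. The other relations of Definition \ref{defweyl} already hold in $L$. We get a surjection of $\Cg$-modules $\tilde X\to X$.

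By the PBW theorem, $\tilde X$ is cyclic over $\bo_-$, and it is supported in $\la-\sum_{i\geq1}\mathbb R_{\geq0}\al_i$. A dominant $\nu$ in this cone satisfies $|\la|^2-|\nu|^2=(\la-\nu|\la+\nu)\geq0$. The relations make $\tilde X$ integrable over $\mathring\g$, so its set of weights is $\Wo$-stable. Thus $\tilde X$ is supported in $B$.

Finally, Lemma \ref{rigid} applies to $X$ and $B$. Condition (a) follows from the filtration and Theorem \ref{main}(3). Condition (b) follows from Lemmas \ref{order}(1) and \ref{truncation}(4). So $\tilde X\to X$ is an isomorphism.
\end{proof}

\subsection{Graded characters}\label{characters}
The deduction in this subsection is the one in \cite{CK,Chi}. Put $q=e^{-\delta}$ and $x^\nu=e^{-\nu}$, and let $\gch$ be the character with $e^{\Lambda_0}$ set to $1$. For $f,g\in\C(\!(q^{1/2})\!)[\Po]$, let $\langle f,g\rangle$ be the constant term in $x$ of $fg\,\mathcal C$, where $\mathcal C=\prod_{\al>0}(1-e^{-\al})^{\dim\g_\al}$. This pairing is nondegenerate, because $f\mathcal C=0$ forces $f=0$.

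Let $\bar E_\la$ and $E^\dag_\la$ be the specializations at $t=0$ and $t=\infty$ of the nonsymmetric Macdonald--Koornwinder polynomials of type $A_{2l}^{(2)}$. We take the variables so that the weight function tends to $\mathcal C$ as $t\to0$. The orthogonality relations \cite{Sah} then specialize to
$$\langle E_\la^\dag(x^{-1},q^{-1}),\bar E_\mu(x,q)\rangle=0\qquad(\la\neq\mu),$$
and Ion's theorem \cite[Theorem 1]{Ion} reads $\gch D_\mu=q^{-(\mu|\mu)/2}\bar E_\mu(x,q)$.

\begin{cor}\label{character}
We have $\langle\gch\D^\la,\gch D_\mu\rangle=\delta_{\la,\mu}$, and
$$\gch\D^\la=q^{(\la|\la)/2}E^\dag_\la(x^{-1},q^{-1})\big/\big\langle E^\dag_\la(x^{-1},q^{-1}),\bar E_\la(x,q)\big\rangle.$$
\end{cor}
\begin{proof}
The first formula is the Euler characteristic of Corollary \ref{duality}, computed by \eqref{CE}. It determines $\gch\D^\la$, because the $\gch D_\mu$ form a basis by Lemma \ref{support}. By the two facts just quoted, the right side of the second formula has the same pairings with this basis. Its denominator is nonzero by nondegeneracy.
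\end{proof}

\end{document}
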